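\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\Snu}{S^{\nu}}
\newcommand{\Smu}{S^{\mu}}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}
\newtheorem{propo}{Proposition}[section]
\newtheorem{coro}[propo]{Corollary}
\newtheorem{lemm}[propo]{Lemma}
\newtheorem{defi}{Definition}
\newenvironment{proof}{\textit{Proof.} }{\hfill $\square$}

\begin{document}

\begin{frontmatter}

\title{Isomorphic classification of the multiscale \\ sequence spaces $\Snu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubry and Bastin computed from the profile $\nu$ one isomorphic invariant of Jaffard's space $\Snu$, its index of local convexity. We determine the isomorphism type itself. For arbitrary admissible profiles, an explicit inequality decides whether $\Smu$ is isomorphic to a complemented subspace of $\Snu$, and the two spaces are isomorphic exactly when it holds in both directions. Unless $\nu$ is self-similar, the space $\Snu$ therefore determines $\nu$ up to translation. For profiles with one-sided derivatives, in particular for intersections of Besov spaces, all the exceptions are listed. We also identify the locally $p$-convex envelopes of $\Snu$, and settle the problem of Aubry and Bastin on the strong dual in the non locally convex case.
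\end{abstract}

\end{frontmatter}

\section{Introduction}

In multifractal analysis, a signal is described by counting how many of its wavelet coefficients have a given size at each scale. Jaffard~\cite{Jaf} turned upper bounds on these counts into vector spaces $\Snu$, indexed by a function $\nu$. They retain information that Besov spaces lose, since the latter only see the concave hull of $\nu$.

How much of $\nu$ can be recovered from $\Snu$ as an abstract topological vector space (tvs), once the coordinates are forgotten? The local convexity theorem of Aubry and Bastin~\cite{AB} recovers one number. We show that, as a rule, the whole function can be recovered, and we determine exactly when this fails.

\paragraph*{Notations.}

Scalars are complex, and $\simeq$ denotes isomorphism of tvs. The symbols $\wedge$ and $\vee$ stand for minimum and maximum, and $x_+ = x \vee 0$. We let $\Omega$ be the space of all sequences $(x_{j,k})$ with $j \geq 0$ and $0 \leq k < 2^j$. Its unit vectors are $e^{j,k}$, and $P_j$ is the projection onto scale $j$, whose range is identified with $\C^{2^j}$. For a vector $z$, the $k$-th largest modulus of its coordinates is written $z^*(k)$.

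\subsection{The spaces and their profiles}

An \emph{admissible profile} is a non-decreasing right-continuous map $\nu : \R \to \{-\infty\} \cup [0,1]$ for which $\alpha_{\min} := \inf\{\alpha : \nu(\alpha) \geq 0\}$ is finite. A sequence $x \in \Omega$ lies in $\Snu$ when
\begin{equation*}
 \lim_{\eps \to 0^+} \limsup_{j \to \infty} \frac1j \log_2 \#\{k : \abs{x_{j,k}} \geq 2^{-(\alpha+\eps)j}\} \leq \nu(\alpha) \qquad (\alpha \in \R).
\end{equation*}
Multiplying scale $j$ by $2^{\alpha_0 j}$ translates the profile and is an isomorphism. \emph{From now on, profiles are therefore normalized by $\alpha_{\min} = 0$.}

\begin{defi}
The \emph{inverse profile} of $\nu$ is
\begin{equation*}
 a_\nu(\beta) := \inf\{\alpha : \nu(\alpha) \geq \beta\} \in [0,+\infty] \qquad (0 \leq \beta \leq 1).
\end{equation*}
We also put $h_\nu(\beta) := a_\nu(\beta) - \beta/2$.
\end{defi}

For real $\alpha$ we have
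\begin{equation}
 a_\nu(\beta) \leq \alpha \iff \beta \leq \nu(\alpha). \label{eq:galois}
\end{equation}
The function $a_\nu$ is non-decreasing and left-continuous, hence lower semicontinuous, and it vanishes at $0$. Every such function comes from exactly one normalized profile. Roughly speaking, $x \in \Snu$ means that the coefficient of rank $2^{\beta j}$ at scale $j$ has size at most $2^{-a_\nu(\beta) j}$.

\subsection{Known topological properties}
\label{sec:known}

Aubry, Bastin, Dispa and Jaffard~\cite{ABDJ} made $\Snu$ into a complete metrizable tvs, in which $\sum_j P_j x$ converges to $x$. We use their description of the topology in the following form. For $\beta \in [0,1]$, real $\alpha < a_\nu(\beta)$ and $0 < \delta < 1$, let
\begin{equation}
 U(\alpha,\beta,\delta) := \bigl\{ x \in \Omega : \#\{k : \abs{x_{j,k}} \geq \delta 2^{-\alpha j}\} \leq \delta 2^{\beta j} \text{ for all } j \bigr\}. \label{eq:U}
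\end{equation}
Then $\Snu$ consists of the sequences absorbed by all these sets, and their traces on $\Snu$ form a subbasis of $0$-neighbourhoods. Up to the choice of the radius, they are the balls of the distances $d_{\alpha,\beta}$ of~\cite{ABDJ,AB}. The value $\beta = 0$ plays the role of $\beta = -\infty$ there, and the distances with $\beta > 1$ are redundant because they define coordinatewise convergence.

Let
\begin{equation*}
 p_0 := 1 \wedge \inf_{0 \leq \nu(\alpha) < 1} \ \liminf_{\eps \to 0^+} \frac{\nu(\alpha+\eps) - \nu(\alpha)}{\eps}.
\end{equation*}
The \emph{dual profile} $\nu'(\alpha')$ is the number $\alpha' + \inf\{\alpha : \nu(\alpha) - \alpha > \alpha'\}$, replaced by $-\infty$ if it is negative and by $1$ if it exceeds $1$. We quote two results of~\cite{AB}.

\begin{itemize}
\item[(A)] (Theorem 1 and Lemma 2.1.) For $0 < p \leq 1$, the space $\Snu$ is locally $p$-convex if and only if $p \leq p_0$. Equivalently, $\nu(\alpha) - \nu(\alpha') \geq p(\alpha - \alpha')$ for $0 \leq \alpha' \leq \alpha < a_\nu(1)$.

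\item[(B)] (Theorems 3 and 4, \S~4.3.) The dual of $\Snu$ is $\bigcup_n S^{\nu'(\cdot - 1/n)}$. If $p_0 = 1$, then $\Snu$ is reflexive and its strong dual is $\ind_n S^{\nu'(\cdot - 1/n)}$.
\end{itemize}

The strong topology for $p_0 < 1$ was left there as an open problem.

Later work examined other invariants. Aubry and Bastin~\cite{AB2} computed the diametral dimension for $p_0 > 0$, and found that these spaces are Schwartz but not nuclear. Demeulenaere~\cite{Dem} extended the computation to further profiles, and established property $(\overline\Omega)$ for a class containing all the locally $p$-convex spaces $\Snu$. Neither invariant separates two spaces with the same index $p_0 > 0$, and we know of no earlier result that does.

\subsection{Finite-dimensional antecedents}

Each scale of $\Snu$ resembles a finite-dimensional space with a symmetric basis, and several of our ideas come from the theory of such normed spaces.

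Rosenthal~\cite{Ros} found that independent three-valued random variables span complemented subspaces of $L^p$ whose norm mixes $l^p$ and $l^2$. Johnson, Maurey, Schechtman and Tzafriri~\cite{JMST} developed this phenomenon for symmetric structures in general. The construction of \S~\ref{sec:suff} is a random matrix version of it. Random sign matrices were used to embed Euclidean spaces in $l_p^n$ in~\cite{BDGJN}. For embeddings of finite-dimensional Rosenthal spaces, see~\cite{Sche} and the recent~\cite{PT}.

The closest antecedent of our rigidity theorem is Sch\"utt's uniqueness theorem~\cite{Schu} for symmetric bases of spaces at polynomial distance from Euclidean space. Extracting large matrix entries from a trace is customary in such questions (see~\cite{CKT}). Inverting $I - E$ by means of a high power of $E$ is a device from restricted invertibility~\cite{BT}. We pass from complementation to isomorphism by Pe{\l}czy\'nski's method~\cite{Pel}.

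Our problem has three additional features. Operators may mix scales, the spaces need not be locally convex, and the exact exponent relating the two dimensions is needed for every pair of profiles.

\subsection{Outline of the results}

In \S~\ref{sec:prel} we describe the bounded sets, and introduce an explicit relation $\mu \preceq \nu$ between profiles (Definition~\ref{defi:sub}). Theorem~\ref{theo:comp}, in \S~\ref{sec:comp}, says that it characterizes the existence of a complemented copy of $\Smu$ in $\Snu$. The main result follows in \S~\ref{sec:iso}: for all profiles,
\begin{equation*}
 \Smu \simeq \Snu \iff \mu \preceq \nu \text{ and } \nu \preceq \mu
\end{equation*}
(Theorem~\ref{theo:iso}). This forces $\mu = \nu$ unless $a_\nu$ is self-similar (Theorem~\ref{theo:rigid}). When $a_\nu$ has one-sided derivatives, the only exceptions are certain polygonal profiles with at most three pieces, listed in Theorem~\ref{theo:reg}. In particular, each value of $p_0$ is shared by a continuum of non-isomorphic spaces. Intersections of Besov spaces are treated in \S~\ref{sec:besov}.

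In \S~\ref{sec:dual} we return to (A) and (B). Theorem~\ref{theo:env} identifies the locally $p$-convex envelope of every $\Snu$, and Theorem~\ref{theo:dual} removes the hypothesis $p_0 = 1$ from the description of the strong dual.

\section{Preliminaries}
\label{sec:prel}

\subsection{Convexity and bounded sets}

\begin{lemm}
\label{lemm:lip}
For $0 < p \leq 1$, the space $\Snu$ is locally $p$-convex if and only if $a_\nu$ is finite and $\frac1p$-Lipschitz.
\end{lemm}

\begin{proof}
Assume the inequality in (A). If $\beta' < \beta$ and $a_\nu(\beta') \leq \alpha < a_\nu(\beta)$, then~\eqref{eq:galois} gives
\begin{equation*}
 p(\alpha - a_\nu(\beta')) \leq \nu(\alpha) - \nu(a_\nu(\beta')) \leq \beta - \beta'.
\end{equation*}
This yields finiteness (take $\beta' = 0$) and the Lipschitz bound. Conversely, if $a_\nu$ is $\frac1p$-Lipschitz, continuity gives $a_\nu(\nu(\alpha)) = \alpha$ for $0 \leq \alpha < a_\nu(1)$, and the inequality in (A) follows.
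\end{proof}

We say that $\B \subset \Omega$ \emph{reaches} $(\beta,\alpha) \in [0,1] \times \R$ if there are $j_n \to \infty$ and $x^n \in \B$ such that $P_{j_n} x^n$ has at least $2^{(\beta+o(1)) j_n}$ coordinates of modulus at least $2^{-(\alpha+o(1)) j_n}$.

\begin{lemm}
\label{lemm:bdd}
A set $\B \subset \Omega$ is a bounded subset of $\Snu$ if and only if it is coordinatewise bounded and $a_\nu(\beta) \leq \alpha$ for every pair $(\beta,\alpha)$ that it reaches.
\end{lemm}

\begin{proof}
Given $\alpha < a_\nu(\beta)$, left-continuity provides $\alpha'$ and $\beta'$ with $\alpha < \alpha' < a_\nu(\beta')$, where $\beta' < \beta$ if $\beta > 0$ and $\beta' = 0$ otherwise.

A bounded set is coordinatewise bounded and is absorbed by $U(\alpha',\beta',\frac12)$. Hence it cannot reach $(\beta,\alpha)$.

Conversely, under the stated condition $\B$ does not reach $(\beta',\alpha)$. For all large $j$, every $x \in \B$ then has fewer than $2^{\beta' j}$ coefficients of modulus $\geq 2^{-\alpha j}$ at scale $j$. This number is $0$ if $\beta = 0$, and in all cases it is eventually at most $\delta 2^{\beta j}$. Only finitely many scales remain, so a small multiple of $\B$ lies in $U(\alpha,\beta,\delta)$.
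\end{proof}

In particular the unit vectors form a bounded set, and $\bigcup_j P_j \B$ is bounded whenever $\B$ is. Recall also that a linear map on a metrizable tvs is continuous as soon as it preserves bounded sets.

\subsection{Moderate families}

Throughout, $j$ runs over an infinite subset of $\N$ and $m := 2^j$. For quantities depending on $j$, we write $X \la Y$ if $X \leq m^{o(1)} Y$, and $X \approx Y$ if $X \la Y \la X$. Estimates on the rows or columns of a matrix are uniform in the row or column. The index $j$ is often omitted.

For a function $\varphi$ on $[0,1]$ and $\kappa > 0$, we set
\begin{equation*}
 \varphi^{[\kappa]}(\gamma) := \kappa\, \varphi(\gamma/\kappa) \qquad (0 \leq \gamma \leq \kappa).
\end{equation*}

\begin{defi}
Let $f = a_\nu^{[\kappa]}$. A family $(z_j)$ of vectors with $\la m^\kappa$ coordinates is \emph{$f$-moderate} if the following holds for all $\beta \in [0,\kappa]$ and $\alpha \in \R$: if, along a subsequence, $z_j$ has $\ga m^\beta$ coordinates of modulus $\ga m^{-\alpha}$, then $f(\beta) \leq \alpha$.
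\end{defi}

The first two properties below are immediate. The third follows from the pigeonhole principle, and the fourth restates Lemma~\ref{lemm:bdd}.

\begin{itemize}
\item[(M1)] If $z_j$ has $\la m^\beta$ non-zero coordinates, and $\|z_j\|_\infty \la m^{-\alpha}$ with $f(\beta) \leq \alpha < \infty$, then $(z_j)$ is $f$-moderate.

\item[(M2)] If $(z_j)$ is $f$-moderate, $k_j \approx m^\beta$ and $f(\beta) < \infty$, then $z_j^*(k_j) \la m^{-f(\beta)}$. In particular $\|z_j\|_\infty \la 1$.

\item[(M3)] A finite sum of $f$-moderate families is $f$-moderate.

\item[(M4)] Let $i(j)/j \to \kappa$, and let $z_j$ be supported by scale $i(j)$. The set $\{z_j\}$ is bounded in $\Snu$ if and only if $(z_j)$ is $f$-moderate.
\end{itemize}

\subsection{Subordinate profiles}

When infinite values occur, an inequality $\abs{X - Y - c} \leq D$ means that $X \leq Y + c + D$ and $Y + c \leq X + D$.

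\begin{defi}
\label{defi:sub}
The profile $\mu$ is \emph{subordinate} to $\nu$, written $\mu \preceq \nu$, if there are real numbers $\kappa, r, s, c$ with
\begin{equation*}
 0 \leq r \leq 1 \wedge s, \qquad t := 1 + s - r \leq \kappa,
\end{equation*}
such that
\begin{equation}
 \abs{h_\nu^{[\kappa]}(\gamma) - h_\mu(\beta) - c} \leq \frac12 \min\bigl\{ s - \abs{\gamma - \beta},\ t - (\beta \vee \gamma) \bigr\} \label{eq:sub}
\end{equation}
on the polygon $\Pi := \{(\beta,\gamma) \in [0,1] \times [0,t] : -r \leq \gamma - \beta \leq s\}$.
\end{defi}

The parameters have a concrete meaning. Scale $j$ of $\Smu$ will be sent to scale $\kappa j$ of $\Snu$ by a matrix with $m$ columns and about $m^t$ rows, having about $m^s$ non-zero entries per column and $m^r$ per row.

Put $b := a_\mu$, $f := a_\nu^{[\kappa]}$, $u := c + s/2$, $d := 1 - r = t - s$, and
\begin{equation}
 w(\beta,\gamma) := (\beta \vee \gamma) + \tfrac12 \bigl((\beta \wedge \gamma) - d\bigr)_+ . \label{eq:w}
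\end{equation}
The right-hand side of~\eqref{eq:sub} equals $\frac12(\beta + \gamma + s) - w(\beta,\gamma)$. Thus~\eqref{eq:sub} is equivalent to the pair of inequalities
\begin{align}
 f(\gamma) &\leq b(\beta) + u + \gamma - w(\beta,\gamma), \label{eq:subA} \\
 b(\beta) &\leq f(\gamma) + s - u + \beta - w(\beta,\gamma). \label{eq:subB}
\end{align}

\begin{lemm}
\label{lemm:struct}
Suppose that $\mu \preceq \nu$ with the above parameters, and let $H := h_\nu^{[\kappa]}$.
\begin{itemize}
\item[(i)] We have $c = H(s)$ and
\begin{equation}
 h_\mu(\beta) = H\bigl((\beta + s) \wedge t\bigr) - H(s) \qquad (0 \leq \beta \leq 1). \label{eq:zoom}
\end{equation}
\item[(ii)] If $t = 1$, then $b = f$ on $[0,1]$.
\item[(iii)] If $s > 0$, then $b$ is finite and $1$-Lipschitz, and $f$ is finite on $[0,t]$.
\end{itemize}
\end{lemm}

\begin{proof}
(i): The point $(\beta, (\beta+s) \wedge t)$ belongs to $\Pi$, and the right-hand side of~\eqref{eq:sub} vanishes there. Taking $\beta = 0$ gives $c$.

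(ii): Here $r = s$. If $s = 0$, apply (i). If $s > 0$, the right-hand side also vanishes at $((\gamma+s) \wedge 1, \gamma) \in \Pi$. Together with (i), this gives $H(\gamma) = H((\gamma + 2s) \wedge 1)$ on $[0,1]$. By iteration $H$ is constant on $[0,1]$, hence zero there, and so is $h_\mu$.

(iii): Let $0 \leq \beta' \leq \beta \leq d$ with $\beta - \beta' \leq s$, and put $\gamma := \beta' + s$. Then $(\beta,\gamma) \in \Pi$ and $w(\beta,\gamma) = \gamma$, while $f(\gamma) = b(\beta') + u$ by (i). So~\eqref{eq:subB} reads $b(\beta) \leq b(\beta') + \beta - \beta'$, and $b$ is finite and $1$-Lipschitz on $[0,d]$. By (i), it has slope $\frac12$ on $[d,1]$, and $f(t) = b(d) + u < \infty$.
\end{proof}

Thus the graph of $a_\mu$ is a magnified piece of the graph of $a_\nu$, continued with slope $\frac12$ over a length $r$. In the opposite direction we have the following.

\begin{lemm}
\label{lemm:auto}
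Suppose that $a_\nu$ is $1$-Lipschitz, that $\kappa, r, s, t$ satisfy the constraints of Definition~\ref{defi:sub}, and that~\eqref{eq:zoom} holds. Then~\eqref{eq:sub} holds with $c = H(s)$ at all points of $\Pi$ where $\gamma \geq \beta$. In particular, $\mu \preceq \nu$ if $r = 0$.
\end{lemm}

\begin{proof}
Since $H$ is $\frac12$-Lipschitz, the left-hand side is at most $\frac12\bigl(((\beta+s) \wedge t) - \gamma\bigr)$. For $\gamma \geq \beta$ this is the right-hand side.
\end{proof}

\section{Complemented copies of $\Smu$ in $\Snu$}
\label{sec:comp}

\begin{theo}
\label{theo:comp}
Let $\mu$ and $\nu$ be any two profiles. The space $\Smu$ is isomorphic to a complemented subspace of $\Snu$ if and only if $\mu \preceq \nu$.
\end{theo}

The first condition means that there are continuous linear maps $T : \Smu \to \Snu$ and $V : \Snu \to \Smu$ with $VT = I$. The two implications are Propositions~\ref{prop:nec} and~\ref{prop:suff}.

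\subsection{Test vectors}

\begin{lemm}
\label{lemm:sample}
Let $\sigma \geq 0$. For each $j$, consider $m^{O(1)}$ subsets $F$ of a finite set, each of cardinality $\approx m^\phi$, where $\phi$ is taken from a fixed finite list. There is a subset $R$ such that, uniformly in $F$, we have $\#(F \cap R) \approx m^{\phi - \sigma}$ if $\phi \geq \sigma$, and $\#(F \cap R) \la 1$ if $\phi < \sigma$.
\end{lemm}

\begin{proof}
If $\sigma = 0$, take the whole set. Otherwise choose $L \approx 1$ with $L\, \#F \geq j^2 m^\phi$ for all $F$, and keep each point independently with probability $L m^{-\sigma}$. By Bernstein's inequality, $\#(F \cap R)$ differs from its mean $K$ by at most $\frac12 (K \vee j^2)$, except with probability $2e^{-j^2/12}$. A union bound concludes.
\end{proof}

We call $R$ a \emph{sample of order $\sigma$}.

A set $G$ of positions $(l,k)$ in a matrix is viewed as a bipartite graph between rows $l$ and columns $k$, with isolated vertices discarded. We say that $G$ has \emph{type} $(q,s;t,r)$ if it has $\approx m^q$ columns, all of degree $\approx m^s$, and $\approx m^t$ rows, all of degree $\approx m^r$. Counting edges gives $d := q - r = t - s \geq 0$. We define $w$ by~\eqref{eq:w} with this $d$.

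In the next lemma, nothing is assumed about the entries outside $G$.

\begin{lemm}
\label{lemm:test}
Let $A$ be a matrix with $\abs{A_{l,k}} \geq \lambda > 0$ on a graph $G$ of type $(q,s;t,r)$. Let $\beta \in [0,q]$ and $\gamma \in [0,t]$ satisfy $-r \leq \gamma - \beta \leq s$. There is a vector $x$, with $\|x\|_\infty \leq 1$ and $\la m^\beta$ non-zero coordinates, such that $Ax$ has $\ga m^\gamma$ coordinates of modulus $\ga \lambda m^{w(\beta,\gamma) - \gamma}$.
\end{lemm}

\begin{proof}
Rows, columns and neighbours are those of $G$.

\underline{First case: $\beta \leq \gamma$.} Let $R$ be a sample of order $q - \beta$ of the columns, taken with respect to the set of all columns and to the neighbourhoods of the rows. Then $\#R \approx m^\beta$.

If $\beta \geq d$, every row has $\approx m^{\beta - d}$ neighbours in $R$. If $\beta < d$, every row has $\la 1$ neighbours in $R$, while $\approx m^{\beta+s}$ edges leave $R$; so $\ga m^{\beta+s}$ rows have a neighbour in $R$. Either way, $\ga m^\gamma$ rows $l$ satisfy
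\begin{equation*}
 \sum_{k \in R} \abs{A_{l,k}}^2 \ga \lambda^2 m^{(\beta-d)_+}.
\end{equation*}
Let $x$ carry independent random signs on $R$ and vanish elsewhere. By the Paley--Zygmund inequality, $\abs{(Ax)_l}^2$ is at least half of this sum with probability $\geq \frac1{12}$. Some choice of signs therefore works for a twelfth of these rows. Finally $w - \gamma = \frac12(\beta-d)_+$.

\underline{Second case: $\beta > \gamma$.} Let $S$ be a sample of order $t - \gamma$ of the rows. Then $\#S \approx m^\gamma$, and every column has at most $D \approx m^{(\gamma-d)_+}$ neighbours in $S$.

The number $\xi := \beta - (\gamma \wedge d)$ lies in $[0,r]$, because $\beta - \gamma \leq r$ and $\beta - d \leq q - d = r$. Let $R$ be a sample of order $r - \xi$ of the columns. Then $\#R \approx m^{d+\xi}$, and every row has $\approx m^\xi$ neighbours in $R$. With independent random signs $(\epsilon_l)_{l \in S}$, put
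\begin{equation*}
 z_k := \sum_{l \in S,\ (l,k) \in G} \epsilon_l \frac{\overline{A_{l,k}}}{\abs{A_{l,k}}} \quad (k \in R), \qquad z_k := 0 \quad (k \notin R).
\end{equation*}
The support of $z$ has $\la m^{d+\xi} \wedge m^{\gamma+\xi} = m^\beta$ elements. By Hoeffding's inequality, $\|z\|_\infty \leq j \sqrt D$ with probability tending to $1$. For $l \in S$,
\begin{equation*}
 (Az)_l = \epsilon_l \sum_{k \in R,\ (l,k) \in G} \abs{A_{l,k}} + Z_l,
\end{equation*}
where $Z_l$ is independent of $\epsilon_l$. With probability $\geq \frac12$, the modulus of $(Az)_l$ is thus at least the displayed sum, which is $\ga \lambda m^\xi$. With probability $\geq \frac13$, this occurs for at least a quarter of the rows of $S$. For a suitable choice of signs, $x := z/(j\sqrt D)$ has the required properties, since $\xi - \frac12(\gamma-d)_+ = w - \gamma$.
\end{proof}

\subsection{Necessity}

\begin{propo}
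\label{prop:nec}
If $T : \Smu \to \Snu$ and $V : \Snu \to \Smu$ are continuous linear maps with $VT = I$, then $\mu \preceq \nu$.
\end{propo}

\begin{proof}
\underline{First step: choice of a scale.} Let
\begin{equation*}
 \theta_{i,j} := \sum_k (V P_i T e^{j,k})_{j,k} = \sum_l (T P_j V e^{i,l})_{i,l}.
\end{equation*}
The two sums agree, being the traces of the two products of the matrices $P_i T P_j$ and $P_j V P_i$. Since $VT = I$, we have $\sum_i \theta_{i,j} = 2^j$.

By continuity, $V$ maps the trace on $\Snu$ of some finite intersection $\bigcap_n U(\alpha_n,\beta_n,\delta_n)$ into $U(-1,0,\frac12)$. Choose $\eta > 0$ with $\alpha_n + \eta < a_\nu(\beta_n)$ for all $n$. The vectors $P_i T e^{j,k}$ form a bounded set, so for some $C$ they all lie in $C \bigcap_n U(\alpha_n+\eta,\beta_n,\delta_n)$. Then $C^{-1} 2^{\eta i} P_i T e^{j,k}$ lies in $\bigcap_n U(\alpha_n,\beta_n,\delta_n)$, whence
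\begin{equation*}
 \abs{\theta_{i,j}} \leq C\, 2^{2j - \eta i}.
\end{equation*}
The scales $i > 2j/\eta$ therefore contribute $O(1)$ to $\sum_i \theta_{i,j}$. For large $j$, there is thus an $i(j) \leq 2j/\eta$ with $\abs{\theta_{i(j),j}} \ga m$.

The vectors $T P_j V e^{i,l}$ also form a bounded set. Hence $\abs{\theta_{i,j}} \leq C_\eps 2^{(1+\eps) i}$ for every $\eps > 0$. After passing to a subsequence, we obtain $i(j)/j \to \kappa \in [1,\infty)$.

Put $A := P_{i(j)} T P_j$, $B := P_j V P_{i(j)}$, $b := a_\mu$ and $f := a_\nu^{[\kappa]}$. By (M4), the matrices $A$ send $b$-moderate families to $f$-moderate families, and the matrices $B$ do the reverse. By (M1) and (M2), applied to unit vectors, all their entries are $\la 1$. Moreover
\begin{equation}
 \sum_{l,k} \abs{A_{l,k}} \abs{B_{k,l}} \geq \abs{\tr BA} \ga m. \label{eq:trace}
\end{equation}

\underline{Second step: choice of a graph.} The positions where $\abs{A_{l,k}} \wedge \abs{B_{k,l}} < m^{-\kappa-1}$ contribute $\la 1$ to~\eqref{eq:trace}. The others fall into $O(j^2)$ classes according to the dyadic sizes of the two entries. So there are $\lambda, \lambda'$ and a set $G_0$ of positions such that
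\begin{equation*}
 \abs{A_{l,k}} \geq \lambda \text{ and } \abs{B_{k,l}} \geq \lambda' \text{ on } G_0, \qquad \lambda \lambda'\, \#G_0 \ga m,
\end{equation*}
with $m^{-\kappa-1} \la \lambda, \lambda' \la 1$.

We regularize $G_0$ by the usual pruning. Sort its edges by the dyadic sizes of the degrees of their endpoints. This gives $G_1 \subset G_0$, with $\rho := \#G_1/\#G_0 \approx 1$, whose columns have $G_0$-degree in some $[D,2D)$ and whose rows have $G_0$-degree in some $[D',2D')$. It has at most $\#G_0/D$ columns and $\#G_0/D'$ rows. Delete repeatedly from $G_1$ any column of current degree $< \rho D/4$ and any row of current degree $< \rho D'/4$. At most half of the edges are lost. In the remaining graph $G$, the columns have degree $\approx D$ and the rows have degree $\approx D'$.

Along a further subsequence, $G$ has some type $(q,s;t,r)$, and $\lambda \approx m^{-u}$, $\lambda' \approx m^{-v}$, where
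\begin{equation}
 q \leq 1, \qquad t \leq \kappa, \qquad q + s - u - v \geq 1. \label{eq:count}
\end{equation}

\underline{Third step: the inequalities.} Let $(\beta,\gamma)$ and $x$ be as in Lemma~\ref{lemm:test}. If $b(\beta) < \infty$, then $m^{-b(\beta)} x$ is $b$-moderate by (M1), so its image under $A$ is $f$-moderate. This gives the first of the inequalities
\begin{equation}
 f(\gamma) \leq b(\beta) + u + \gamma - w(\beta,\gamma), \qquad
 b(\beta) \leq f(\gamma) + v + \beta - w(\beta,\gamma), \label{eq:two}
\end{equation}
which is trivial if $b(\beta) = \infty$. The second is obtained in the same way from $B$ and the transposed graph, of type $(t,r;q,s)$.

At $(\beta,\gamma) = (0,s)$ we have $w = s$, and~\eqref{eq:two} gives $s - v \leq f(s) \leq u$. Comparing with~\eqref{eq:count}, we find $q = 1$ and $v = s - u$. In particular $r \leq 1$ and $t = 1 + s - r$. At $(r,0)$ we have $w = r$, and~\eqref{eq:two} gives $r - u \leq b(r) \leq v$, so $r \leq s$. Now~\eqref{eq:two} is exactly~\eqref{eq:subA}--\eqref{eq:subB} on $\Pi$.
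\end{proof}

\subsection{Sufficiency}
\label{sec:suff}

We now show that a random matrix does no worse than Lemma~\ref{lemm:test} requires. We use the following consequence of Tropp's matrix Chernoff inequality~\cite[Theorem 1.1]{Tro}. Let $X_l$ be finitely many independent positive semidefinite $m \times m$ matrices, with $\|X_l\| \leq K$ and $\sum_l \mathbb{E} X_l = \omega I$. Then, for $0 < \delta < 1$,
\begin{equation}
 \mathbb{P}\Bigl( \bigl\| \textstyle\sum_l X_l - \omega I \bigr\| > \delta \omega \Bigr) \leq 2m \exp\Bigl(-\frac{\delta^2 \omega}{3K}\Bigr), \label{eq:tropp}
\end{equation}
where $\|\cdot\|$ is the Euclidean operator norm.

\begin{lemm}
\label{lemm:matrix}
Let $0 \leq r \leq 1$, $s > r$, $d := 1 - r$, $t := s + d$, $\eta := (s-r)/3$ and $N := \lfloor m^t \rfloor$. For large $j$, there is an $N \times m$ matrix $M$ with entries in $\{0,\pm1\}$ and the following properties.
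\begin{itemize}
\item[(i)] Each row has at most $j^2 m^r$ non-zero entries, and each column at most $j^2 m^s$.
\item[(ii)] If $\|x\|_\infty, \|y\|_\infty \leq 1$, and $x$ and $y$ have at most $n_1$ and $n_2$ non-zero coordinates respectively, then
\begin{equation*}
 \abs{\langle Mx, y \rangle} \leq C j\, (n_1 \vee n_2) \Bigl(1 + \sqrt{m^{-d} (n_1 \wedge n_2)}\Bigr),
\end{equation*}
with $C$ depending only on $t$.
\item[(iii)] $\|\omega^{-1} M^* M - I\| \leq m^{-\eta}$ for some $\omega \approx m^s$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $\rho := m^{-d}$. Take independent entries, equal to $1$ and to $-1$ with probability $\rho/2$ each, and to $0$ otherwise. We check that each property holds with probability tending to $1$.

(i): The counts are binomial, with means $m^r$ and at most $m^s$. By Chernoff's bound, each fails with probability at most $2^{-j^2}$.

(ii): Suppose first that $x$ and $y$ have coordinates in $\{0,\pm1\}$, and supports of exactly $n_1$ and $n_2$ elements. Bernstein's inequality gives
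\begin{equation*}
 \abs{\langle Mx,y \rangle} \leq \sqrt{2\rho n_1 n_2 \theta} + \theta
\end{equation*}
except with probability $2e^{-\theta}$. There are at most $(2N)^{2(n_1 \vee n_2)}$ such pairs. Take $\theta = C' j (n_1 \vee n_2)$ with $C'$ large, and sum over the pairs and over $n_1, n_2$. The general case follows by convexity, after separating real and imaginary parts.

(iii): Let $M_l$ be the $l$-th row and $K := j^2 m^r$. Put $X_l := M_l^* M_l$ if $M_l$ has at most $K$ non-zero entries, and $X_l := 0$ otherwise. By symmetry $\mathbb{E} X_l = \rho' I$, and Markov's inequality gives $\rho/2 \leq \rho' \leq \rho$. Hence $\omega := N\rho' \approx m^s$. Apply~\eqref{eq:tropp} with $\delta = m^{-\eta}$, noting that $\delta^2 \omega/K \approx m^\eta$. When (i) holds, $\sum_l X_l = M^* M$.
\end{proof}

\begin{propo}
\label{prop:suff}
If $\mu \preceq \nu$, there are continuous linear maps $T : \Smu \to \Snu$ and $V : \Snu \to \Smu$ with $VT = I$.
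\end{propo}

\begin{proof}
We keep the notation of~\eqref{eq:w}--\eqref{eq:subB}. Since $\kappa \geq 1$, the map $i(j) := \lceil \kappa j \rceil$ is strictly increasing. It is enough to find matrices $A : \C^{2^j} \to \C^{2^{i(j)}}$ and $B : \C^{2^{i(j)}} \to \C^{2^j}$ with $BA = I$, such that $A$ sends $b$-moderate families to $f$-moderate families and $B$ does the reverse.

Indeed, let $T$ send scale $j$ to scale $i(j)$ by $A$. Let $V$ send scale $i(j)$ to scale $j$ by $B$ and vanish on the other scales. By Lemma~\ref{lemm:bdd}, these maps send bounded subsets of one space to bounded subsets of the other. They are therefore well defined and continuous, and $VT = I$.

If $t = 1$, then $b = f$ on $[0,1]$ by Lemma~\ref{lemm:struct}, and the coordinate inclusion and projection will do.

Assume $t > 1$, that is, $s > r$. By the same lemma, $b$ is finite, and $f$ is finite on $[0,t]$. For small $j$ we again use the inclusion and the projection. For large $j$ we use only the first $N$ coordinates of scale $i(j)$, and set
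\begin{equation*}
 A := m^{-u} M, \qquad B_0 := m^u \omega^{-1} M^*,
\end{equation*}
with $M$ from Lemma~\ref{lemm:matrix}.

\underline{Action of $A$.} Let $x$ be $b$-moderate. Suppose that, along a subsequence, $Ax$ has $\ga m^\gamma$ coordinates of modulus $\ga m^{-\alpha}$. We must show that $f(\gamma) \leq \alpha$.

Split $x$ into $j+1$ pieces, the $n$-th containing the coordinates of rank in $[2^n, 2^{n+1})$. By the pigeonhole principle, the image of one piece $z$ has the same property as $Ax$. We may assume that its index satisfies $n/j \to \beta \in [0,1]$. Then $z$ has $\la m^\beta$ non-zero coordinates, and $\|z\|_\infty \la m^{-b(\beta)}$ by (M2). Clearly $\gamma \leq t$, and $\gamma \leq \beta + s$ by (i). Choose $y$, unimodular on $\approx m^\gamma$ coordinates and zero elsewhere, with
\begin{equation*}
 \langle Az, y \rangle \ga m^{\gamma - \alpha}.
\end{equation*}

By (i), only $\la m^{\gamma+r}$ coordinates of $z$ contribute to this product. If $\beta > \gamma + r$, we erase the others and replace $\beta$ by $\gamma + r$. The bound $\|z\|_\infty \la m^{-b(\beta)}$ persists, because $b$ is non-decreasing. We may thus assume $(\beta,\gamma) \in \Pi$. Now (ii) gives
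\begin{equation*}
 \gamma - \alpha \leq -u - b(\beta) + w(\beta,\gamma),
\end{equation*}
and $f(\gamma) \leq \alpha$ follows from~\eqref{eq:subA}.

\underline{Action of $B_0$.} Exchange rows and columns in this argument. If the image under $B_0$ of an $f$-moderate family has $\ga m^\beta$ coordinates of modulus $\ga m^{-\alpha}$, we obtain $\gamma$ with $(\beta,\gamma) \in \Pi$ and
\begin{equation*}
 \beta - \alpha \leq u - s - f(\gamma) + w(\beta,\gamma).
\end{equation*}
Then $b(\beta) \leq \alpha$ by~\eqref{eq:subB}.

\underline{Inversion.} The matrices $E := I - B_0 A$ preserve $b$-moderate families by (M3), and $\|E\| \leq m^{-\eta}$ by (iii). Fix an integer $n$ with $n\eta \geq b(1) + \frac12$. For a $b$-moderate family $x$, write
\begin{equation*}
 (I-E)^{-1} x = x + Ex + \dots + E^{n-1} x + E^n (I-E)^{-1} x.
\end{equation*}
The first $n$ terms are $b$-moderate. The last has Euclidean norm $\la m^{1/2 - n\eta} \leq m^{-b(1)}$, so it is $b$-moderate by (M1). Therefore $B := (I-E)^{-1} B_0$ sends $f$-moderate families to $b$-moderate families, and $BA = I$.
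\end{proof}

\section{Isomorphism types}
\label{sec:iso}

\subsection{The criterion}

\begin{theo}
\label{theo:iso}
For any two profiles, $\Smu \simeq \Snu$ if and only if $\mu \preceq \nu$ and $\nu \preceq \mu$.
\end{theo}

\begin{proof}
Necessity is contained in Theorem~\ref{theo:comp}.

For the converse, number the coordinates by $n = 2^j + k \geq 1$. The injections $n \mapsto 2n$ and $n \mapsto 2n-1$ change the scale by at most $1$. By Lemma~\ref{lemm:bdd}, the bijection $x \mapsto ((x_{2n})_n, (x_{2n-1})_n)$ and its inverse preserve bounded sets. Hence $\Snu \simeq \Snu \times \Snu$, and likewise for $\Smu$.

Pe{\l}czy\'nski's argument now applies. Theorem~\ref{theo:comp} gives $\Snu \simeq \Smu \times Z$ for some $Z$, so
\begin{equation*}
 \Snu \simeq \Smu \times \Smu \times Z \simeq \Smu \times \Snu.
\end{equation*}
By symmetry, $\Smu$ is isomorphic to the same product.
\end{proof}

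\subsection{Rigidity}

We say that $a_\nu$ is \emph{self-similar on $[0,\tau]$}, where $\tau > 0$, if there are $x_0 \in [0,\tau]$ and $\lambda \in (0,1)$ such that $a_\nu(x_0) < \infty$ and
\begin{equation}
 a_\nu\bigl(x_0 + \lambda(x - x_0)\bigr) - a_\nu(x_0) = \lambda \bigl(a_\nu(x) - a_\nu(x_0)\bigr) \qquad (0 \leq x \leq \tau). \label{eq:self}
\end{equation}
When $\Snu$ is locally convex, $\tau_\nu$ denotes the smallest $\tau \in [0,1]$ such that $h_\nu$ is constant on $[\tau,1]$.

\begin{theo}
\label{theo:rigid}
Let $\mu \neq \nu$.
\begin{itemize}
\item[(i)] Suppose that $\Snu$ is not locally convex. Then $\Smu \simeq \Snu$ if and only if there are $\kappa, K > 1$ such that $a_\mu = a_\nu^{[\kappa]}$ and $a_\nu = a_\nu^{[K]}$ on $[0,1]$.
\item[(ii)] Suppose that $\Snu$ is locally convex and that $\Smu \simeq \Snu$. Then $\tau_\nu > 0$, and $a_\nu$ is self-similar on $[0,\tau_\nu]$.
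\end{itemize}
\end{theo}

\begin{proof}
Assume $\Smu \simeq \Snu$. Let $\kappa, r, s$ be parameters for $\mu \preceq \nu$, and let $\kappa', r', s'$ be parameters for $\nu \preceq \mu$. If $\kappa = 1$, then $t = 1$, and Lemma~\ref{lemm:struct}(ii) gives $\mu = \nu$. So $\kappa > 1$, and similarly $\kappa' > 1$.

(i): Neither space is locally convex. Lemmas~\ref{lemm:lip} and~\ref{lemm:struct}(iii) force $s = s' = 0$. Then $a_\mu = a_\nu^{[\kappa]}$ and $a_\nu = a_\mu^{[\kappa']}$ on $[0,1]$, and we take $K = \kappa\kappa'$.

Conversely, given $\kappa$ and $K$, choose $n$ with $K^n \geq \kappa$. Then $a_\nu = a_\mu^{[K^n/\kappa]}$ on $[0,1]$. Both subordinations hold with $r = s = c = 0$, and Theorem~\ref{theo:iso} applies.

(ii): If one of $h_\mu$, $h_\nu$ vanished identically, so would the other by~\eqref{eq:zoom}, contradicting $\mu \neq \nu$. Hence $\tau_\mu, \tau_\nu > 0$. By~\eqref{eq:zoom}, $h_\mu$ is constant for $\beta \geq d$ and for $\beta \geq \kappa\tau_\nu - s$. Thus
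\begin{equation}
 0 < \tau_\mu \leq d \wedge (\kappa \tau_\nu - s). \label{eq:tau}
\end{equation}
It follows that $\varphi(\beta) := (\beta + s)/\kappa$ maps $[0,\tau_\mu]$ into $[0,\tau_\nu]$, and that
\begin{equation}
 a_\mu(\beta) = \kappa \bigl( a_\nu(\varphi(\beta)) - a_\nu(\varphi(0)) \bigr) \label{eq:phi}
\end{equation}
on $[0,\tau_\mu]$. The same holds with $\mu$ and $\nu$ exchanged, for $\psi(\beta) := (\beta + s')/\kappa'$. Composing the two identities gives~\eqref{eq:self}, with $\lambda = 1/(\kappa\kappa')$ and $x_0$ the fixed point of $\varphi \circ \psi$.
\end{proof}

\paragraph*{Remark.}

The exceptions in (i) do occur. Let $a(0) = 0$ and $a(\beta) = 2^{\lceil \log_2 \beta \rceil}$ for $\beta > 0$. The restrictions to $[0,1]$ of the functions $a^{[\kappa]}$, $1 \leq \kappa < 2$, are distinct inverse profiles, and they all give isomorphic spaces.

\subsection{Regular profiles}

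Call $\nu$ \emph{regular} if $a_\nu$ has one-sided derivatives, possibly infinite, at every point where it is finite. For these profiles the criterion reduces to a list.

Call $\nu$ \emph{polygonal} if $a_\nu$ is continuous and piecewise affine, with finitely many pieces and slopes in $[0,1]$. Its \emph{word} is the list $(\sigma_1, \dots, \sigma_n)$ of the slopes on the successive maximal affine pieces. Its \emph{reduced word} is obtained by deleting the last letter if $\sigma_n = \frac12$ and $0 < \sigma_1 < 1$; otherwise it is the word itself.

\begin{theo}
\label{theo:reg}
Let $\nu$ be regular, and let $\mu \neq \nu$ be any profile. Then $\Smu \simeq \Snu$ if and only if $\mu$ and $\nu$ are polygonal and have the same reduced word, consisting of one or two letters.
\end{theo}

\begin{proof}
Under~\eqref{eq:self}, the quotient $(a_\nu(x) - a_\nu(x_0))/(x - x_0)$ is unchanged when $x$ is replaced by $x_0 + \lambda(x - x_0)$. It therefore equals the corresponding one-sided derivative at $x_0$. So a regular self-similar function is affine on each side of $x_0$.

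Assume $\Smu \simeq \Snu$. If $\Snu$ were not locally convex, Theorem~\ref{theo:rigid}(i) and this observation, with $x_0 = 0$, would give $a_\nu(\beta) = \sigma\beta$ for $\beta > 0$, with $\sigma \leq \infty$. Then $a_\mu = a_\nu^{[\kappa]} = a_\nu$, which is excluded.

So Theorem~\ref{theo:rigid}(ii) applies, and we keep the notation of its proof. The function $a_\nu$ has one or two affine pieces on $[0,\tau_\nu]$, and slope $\frac12$ beyond. Thus $\nu$ is polygonal, and so is $\mu$ by~\eqref{eq:zoom}. Consider the word of $a_\mu$ on $[0,\tau_\mu]$ and the word of $a_\nu$ on $[0,\tau_\nu]$. By~\eqref{eq:phi} and its counterpart, each is a consecutive subword of the other. They are therefore the same word $W$, with one or two letters.

\underline{If the first letter of $W$ lies in $(0,1)$,} then $W$ is the reduced word of both profiles.

\underline{If the first letter of $W$ is $0$ or $1$,} we claim that $r = 0$. The word of $a_\nu$ on $\varphi([0,\tau_\mu])$ is all of $W$. So $\varphi(0)$ lies strictly before the end of the first piece of $a_\nu$. Hence $\abs{H(\gamma)} = \gamma/2$ on $[0, s+\eps]$ for some $\eps > 0$, where $H = h_\nu^{[\kappa]}$.

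If $r > 0$, take $0 < \beta \leq r \wedge d \wedge \eps$, which is possible by~\eqref{eq:tau}. At $(\beta,0) \in \Pi$, the relations~\eqref{eq:sub} and~\eqref{eq:zoom} give
\begin{equation*}
 \frac{s + \beta}{2} = \abs{H(s+\beta)} \leq \frac{s - \beta}{2},
\end{equation*}
a contradiction. So $r = 0$, and likewise $r' = 0$.

Now $\varphi$ and $\psi$ map $[0,1]$ into itself, and~\eqref{eq:phi} and its counterpart hold on all of $[0,1]$. As before, the full words of $\mu$ and $\nu$ coincide and have at most two letters. They are already reduced. This proves necessity.

We turn to sufficiency. A one-letter word determines the profile. Suppose that $\mu$ and $\nu$ have the same two-letter word, with corners at $x_\mu, x_\nu \in (0,1)$. Take $\kappa$ large, $r = 0$ and $s = \kappa x_\nu - x_\mu$. Then $s \geq 0$, $1 + s \leq \kappa$, and~\eqref{eq:zoom} holds. So $\mu \preceq \nu$ by Lemma~\ref{lemm:auto}. By symmetry and Theorem~\ref{theo:iso}, we get $\Smu \simeq \Snu$.

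It remains to treat a profile $\mu$ whose word is $W$ followed by $\frac12$, where $W$ has one or two letters and begins with $\sigma_1 \in (0,1)$. Let $X$ be the space, unique up to isomorphism, given by the profiles with word $W$. We show that $\Smu \simeq X$.

Magnifying the part of $a_\mu$ over $[0,\tau_\mu]$ produces a profile with word $W$ that is subordinate to $\mu$, with $r = s = 0$. So $X$ is isomorphic to a complemented subspace of $\Smu$.

In the other direction, let $s \geq 1$, $r := 1 - \tau_\mu$ and $\kappa := t = s + \tau_\mu$. Define a profile $\tilde\nu$ with word $W$ by requiring that $H = h_{\tilde\nu}^{[\kappa]}$ satisfy
\begin{equation*}
 H(\gamma) = (\sigma_1 - \tfrac12)\gamma \quad (0 \leq \gamma \leq s), \qquad
 H(s+\beta) = H(s) + h_\mu(\beta) \quad (0 \leq \beta \leq \tau_\mu).
\end{equation*}
Then~\eqref{eq:zoom} holds. By Lemma~\ref{lemm:auto}, we need only check~\eqref{eq:sub} for $\gamma < \beta \leq 1$. There the left-hand side is at most $\abs{\sigma_1 - \frac12} s + \frac12$, and the right-hand side is at least $\frac12(s-1)$. As $\abs{\sigma_1 - \frac12} < \frac12$, the inequality holds for large $s$. Thus $\Smu$ is isomorphic to a complemented subspace of $X$, and Theorems~\ref{theo:comp} and~\ref{theo:iso} give $\Smu \simeq X$.
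\end{proof}

\begin{coro}
For each $p \in [0,1]$, there is a continuum of pairwise non-isomorphic spaces $\Snu$ with $p_0 = p$.
\end{coro}

\begin{proof}
If $p > 0$, take $a_\nu(\beta) = \beta^\theta/(\theta p)$ with $\theta > 1$. If $p = 0$, take $a_\nu(\beta) = \beta^\theta$ with $0 < \theta < 1$. Apply Lemma~\ref{lemm:lip} and Theorem~\ref{theo:reg}.
\end{proof}

For locally convex spaces whose profile is self-similar but not regular, Theorem~\ref{theo:iso} still decides isomorphism, although we do not reduce it to a list.

\subsection{Intersections of Besov spaces}
\label{sec:besov}

The Besov sequence space $b^\alpha_{p,\infty}$ is defined by $\sup_j 2^{(\alpha - 1/p) j} \|P_j x\|_p < \infty$. Concave profiles are those for which $\Snu$ is an intersection of such spaces~\cite{ABDJ}. In that case $a_\nu$ is convex, so $\nu$ is regular, and Theorem~\ref{theo:reg} gives the following.

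\begin{coro}
Let $\nu$ be concave. Unless $\nu$ is polygonal with at most three pieces, $\Smu \simeq \Snu$ implies $\mu = \nu$.
\end{coro}

Two Besov scales already show both behaviours. For $0 < q < p \leq \infty$ and $\frac1p < \sigma < \frac1q$, let
\begin{equation*}
 X_p := \bigcap_{\eps > 0} b^{1/p - \eps}_{p,\infty}, \qquad
 X_{p,q,\sigma} := X_p \cap \bigcap_{\eps > 0} b^{\sigma - \eps}_{q,\infty}.
\end{equation*}
On $\C^m$ we have $\|z\|_p \approx \max_k k^{1/p} z^*(k)$. Lemma~\ref{lemm:bdd} therefore identifies these spaces with the spaces $\Snu$ whose inverse profiles are $\frac\beta p$ and $\frac\beta p \vee (\sigma + \frac{\beta-1}{q})$ respectively. Theorem~\ref{theo:reg} then says:
\begin{itemize}
\item if $q \geq 1$, the isomorphism type of $X_{p,q,\sigma}$ does not depend on $\sigma$;
\item if $q < 1$, different values of $\sigma$ give non-isomorphic spaces;
\item $X_{p,q,\sigma} \simeq X_p$ if and only if $q = 2$ and $p < \infty$.
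\end{itemize}

\section{Convex envelopes and duality}
\label{sec:dual}

Studying a non locally convex space through its convex envelope is a classical method; see~\cite{KPR}. The envelopes of $\Snu$ turn out to belong to the same family of spaces.

\subsection{Locally $p$-convex envelopes}

Fix $0 < p \leq 1$, and put
\begin{equation*}
 a^{(p)}(\beta) := \min_{0 \leq \gamma \leq \beta} \Bigl( a_\nu(\gamma) + \frac{\beta - \gamma}{p} \Bigr).
\end{equation*}
The minimum exists by lower semicontinuity. This function is the largest $\frac1p$-Lipschitz minorant of $a_\nu$. It is non-decreasing and vanishes at $0$, so it is the inverse profile of some $\nu^{(p)} \geq \nu$.

\begin{lemm}
\label{lemm:hull}
Let $\B$ be bounded in $S^{\nu^{(p)}}$. There is a bounded set $\B' \subset \Snu$ such that every partial sum $\sum_{j \leq J} P_j x$, $x \in \B$, is a finite combination $\sum_i \theta_i z_i$ with $z_i \in \B'$, $\theta_i \geq 0$ and $\sum_i \theta_i^p \leq 2$.
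\end{lemm}

\begin{proof}
For $0 \leq n \leq j$, let $\gamma_{j,n}$ realize the minimum defining $a^{(p)}(n/j)$, with $\gamma_{0,0} := 0$. Put
\begin{equation*}
 n' := \lfloor j \gamma_{j,n} \rfloor \leq n, \qquad
 c_{j,n} := \sup_{x \in \B} (P_j x)^*(2^n), \qquad
 \theta_{j,n} := \bigl( (j+1)^3\, 2^{n-n'} \bigr)^{-1/p}.
\end{equation*}
Let $\B'$ consist, for all $j$ and $n$, of the vectors supported by at most $2^{n'}$ positions of scale $j$ whose coordinates have modulus at most $c_{j,n}/\theta_{j,n}$.

The coordinates of $P_j x$ of rank in $[2^n, 2^{n+1})$ split into at most $2^{n-n'}$ groups, each forming a vector of $\theta_{j,n} \B'$. The sum of the $p$-th powers of all the coefficients is at most $\sum_j (j+1)^{-2} \leq 2$.

The set $\B'$ is coordinatewise bounded. From any sequence of pairs $(j,n)$ with $j \to \infty$, extract one along which $n/j \to \beta$ and $\gamma_{j,n} \to \gamma$. Then $2^{n'} \approx m^\gamma$, and (M2) gives $c_{j,n}/\theta_{j,n} \la m^{-\alpha}$, where
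\begin{equation*}
 \alpha := a^{(p)}(\beta) - \frac{\beta - \gamma}{p} = \lim a_\nu(\gamma_{j,n}) \geq a_\nu(\gamma).
\end{equation*}
By (M1) and Lemma~\ref{lemm:bdd}, $\B'$ is bounded in $\Snu$.
\end{proof}

\begin{theo}
\label{theo:env}
For every profile $\nu$ and every $0 < p \leq 1$, the space $S^{\nu^{(p)}}$ is the completion of $\Snu$ for the topology defined by its continuous $p$-seminorms.
\end{theo}

\begin{proof}
The space $S^{\nu^{(p)}}$ is complete, and locally $p$-convex by Lemma~\ref{lemm:lip}. It contains $\Snu$ continuously, and the space $\Phi$ of finitely supported sequences is dense in both. It remains to extend a given continuous $p$-seminorm $Q$ from $\Snu$ to $S^{\nu^{(p)}}$.

Give $\Phi$ the metrizable topology induced by $S^{\nu^{(p)}}$. By Lemma~\ref{lemm:hull}, $Q$ is bounded on the bounded subsets of $\Phi$, hence continuous on $\Phi$. Its continuous extension to $S^{\nu^{(p)}}$ agrees with $Q$ on $\Snu$ by density.
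\end{proof}

\subsection{Strong dual and bidual}

\begin{theo}
\label{theo:dual}
For every profile $\nu$, we have topologically
\begin{equation*}
 (\Snu)'_b = \ind_n S^{\nu'(\cdot - 1/n)}.
\end{equation*}
Moreover $\nu'' = \nu^{(1)}$, and the strong bidual of $\Snu$ is $S^{\nu''}$.
\end{theo}

\begin{proof}
By Theorem~\ref{theo:env}, the spaces $\Snu$ and $S^{\nu^{(1)}}$ have the same continuous linear forms. A bounded subset of the first is bounded in the second. Conversely, for $\B$ and $\B'$ as in Lemma~\ref{lemm:hull} with $p = 1$, every such form $y$ satisfies $\sup_{\B} \abs{y} \leq 2 \sup_{\B'} \abs{y}$. Hence $(\Snu)'_b = (S^{\nu^{(1)}})'_b$.

Next we compute the dual profile. Let $\beta \in [0,1]$. By definition, $\nu'(\alpha') \geq \beta$ means that no $\alpha$ satisfies $\alpha + \alpha' < \beta \wedge \nu(\alpha)$. By~\eqref{eq:galois}, this is equivalent to $\gamma - a_\nu(\gamma) \leq \alpha'$ for all $\gamma \in [0,\beta]$. Therefore
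\begin{equation}
 a_{\nu'}(\beta) = \max_{0 \leq \gamma \leq \beta} \bigl(\gamma - a_\nu(\gamma)\bigr) = \beta - a^{(1)}(\beta). \label{eq:dualprofile}
\end{equation}
Thus $\nu$ and $\nu^{(1)}$ have the same dual profile. Since $a_{\nu'}$ is $1$-Lipschitz, a second application of~\eqref{eq:dualprofile} gives $a_{\nu''} = a^{(1)}$.

The space $S^{\nu^{(1)}}$ is locally convex, so (B) applies to it. It is reflexive, and its strong dual is the stated inductive limit.
\end{proof}

\end{document}
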